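\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\e}{\mathbf e}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\length}{length}

\begin{document}

\title{Seshadri constants on Hilbert schemes of K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Hilbert schemes of points on K3 surfaces are the basic examples of
hyperk\"ahler manifolds, and their ample cones are completely known. Much
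less is known about how positive an ample class is at a given point. In this
paper we compute Seshadri constants on these manifolds, at very general points
and on an explicit part of the ample cone. In particular, we show that
irrational Seshadri constants occur on hyperk\"ahler manifolds of every even
dimension $2n\ge4$.

Whether the constants introduced by Demailly \cite{Dem} can be irrational was
decided only recently. The first examples, on rational surfaces, are due to
Laface and Ugaglia \cite{LU}, and they were extended in \cite{MMSZ}. At about
the same time OpenAI proved Nagata's conjecture \cite{OAI1}, and showed that on
any polarized surface the Seshadri constant at sufficiently many very general
points is maximal \cite{OAI2}; see \cite{Tev}, \cite{Bru} and \cite{Ito} for
expositions and explicit thresholds. Building on \cite{Tev}, Rollenske
\cite{Rol} found irrational constants on surfaces of Picard number one, among
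them the very general K3 surface of degree two. For hyperk\"ahler manifolds of
higher dimension, the work of Bayer and Macr\`\i\ \cite{BM1,BM2} describes
global positivity, and Baltes \cite{Bal} relates the cones of Hilbert schemes
to the Seshadri constants of the underlying surface. We know of no earlier
formula for the constants of the Hilbert schemes themselves at very general
points, and of no earlier irrational example in dimension greater than two.

Our main result is Theorem \ref{main}. Let $(S,L)$ be a very general polarized
K3 surface of odd genus $g\ge5$. Up to scaling, the ample classes on the
Hilbert scheme $S^{[n]}$ have the form $H_a=L_n-a\delta_n$ with $a>0$, where
$2\delta_n$ is the divisor of non-reduced subschemes. We prove that
$$
   \eps(H_a,\xi)=\sqrt{L^2-(n-1)a^2}
$$
at a very general point $\xi$, whenever
$$
   \frac2{n-1}\ \le\ a\ \le\
   \max\Big\{\frac3{10},\,1-\frac8{\sqrt n}\Big\}\sqrt{\frac{g-1}{n-1}}\ .
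$$
For comparison, every ample class has $a<\sqrt{(g-1)/(n-1)}$. If $n\ge43g$,
then the upper restriction holds for all ample classes, and the lower one
removes only a fraction of about $1/(g-1)$ of the ample interval (Corollary
\ref{cor}). The formula is false in general near the boundary of the positive
cone. We do not determine the constants outside the stated range, and we do
not treat even genus.

The proof has two parts. In Section \ref{sec:nef} we construct nef classes on
blow-ups of $S$ with two different multiplicities. We need one large
multiplicity together with $n-1$ small ones, which the equal-multiplicity
theorems quoted above do not supply. We specialize $S$ to a Kummer surface and
degenerate theta functions to monomials. The idea of degenerating to a polygon
with irrational vertices, and then interpolating slice by slice, comes from
\cite{OAI1,OAI2} (see \cite{Ito}). Distributing monomials among several points
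by cutting a polygon goes back at least to Dumnicki \cite{Dum}. In Sections
\ref{sec:curves} and \ref{sec:main} we sort the curves through $\xi$ by the
number of points of $\xi$ that they move, and we show that those moving a
single point determine the Seshadri constant.

Finally, Section \ref{sec:abelian} shows that Hilbert schemes of abelian
surfaces behave differently for small $a$. There the constant does not depend
on $a$, and it is given by Pell's equation.

\medskip\noindent
\textit{Notation and Conventions.}
All varieties are complex. \emph{Very general} means outside a countable union
of proper closed subsets of the relevant parameter space. A polarized K3
surface of genus $g$ carries a primitive ample line bundle $L$ with
$L^2=2g-2$. We write $\e(x)=\exp(2\pi ix)$.

\section{Seshadri constants and Hilbert schemes}

We collect here the definitions and two standard facts. For a real divisor
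class $H$ on a smooth projective variety and a point $\xi$, put
$$
   \eps(H,\xi)=\inf_{C\ni\xi}\frac{H\cdot C}{\mult_\xi C}\ ,
$$
where $C$ runs through the irreducible curves containing $\xi$. For nef $H$
this is the Seshadri constant.

A space of sections, or of holomorphic functions, \emph{separates $s_i$-jets at
the points $x_i$} if its evaluation map to
$\bigoplus_i\cO_{x_i}/\mathfrak m_{x_i}^{s_i+1}$ is surjective. This forces
the points to be distinct.

\begin{lemma}\label{jets}
Suppose that the sections of a line bundle $D$ on a smooth projective surface
separate $s_i$-jets at the points $x_i$. Then
$D\cdot\Gamma\ge\sum s_i\mult_{x_i}\Gamma$ for every irreducible curve
$\Gamma$ through one of these points.
\end{lemma}

\begin{proof}
Choose a divisor in $|D|$ with multiplicity exactly $s_i$ at each $x_i$, whose
tangent cones share no line with those of $\Gamma$. It does not contain
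$\Gamma$, and the inequality follows by intersecting.
\end{proof}

Let now $S$ be a smooth projective surface and $L$ a line bundle on it. The
classes $L_n$ and $\delta_n$ on $S^{[n]}$ are defined in terms of the
tautological bundles by
$$
   c_1(\cO_S^{[n]})=-\delta_n\ ,\qquad c_1(L^{[n]})=L_n-\delta_n\ .
$$
Thus $L_1=L$ and $\delta_1=0$. We put $H_a=L_n-a\delta_n$.

If $S$ is a K3 surface, then $S^{[n]}$ is hyperk\"ahler, with
Beauville--Bogomolov form
$$
   q(cL_n-a\delta_n)=c^2L^2-2(n-1)a^2\ .
$$
On a hyperk\"ahler manifold the positive cone of $q$ is contained in the
pseudo-effective cone, by a theorem of Huybrechts (see \cite[Section 4]{Bou}).
We use this in the following form.

\begin{lemma}\label{big}
Let $(S,L)$ be a polarized K3 surface, and let $B\to S^{[j]}$ be a morphism
from a smooth irreducible projective curve whose image contains a very general
point. Then
$$
   a\,\delta_j\cdot B\le c\,L_j\cdot B
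$$
for all real $a\ge0$ and $c>0$ with $2(j-1)a^2\le c^2L^2$.
\end{lemma}

\begin{proof}
If $a$ and $c$ are rational and the last inequality is strict, then
$cL_j-a\delta_j$ is big. Choose an effective divisor in a multiple of each of
these countably many classes. A very general point lies on none of them, so
they all have non-negative degree on $B$. The general case follows by
continuity.
\end{proof}

\section{Nef classes on blow-ups of K3 surfaces}\label{sec:nef}

This section provides the information about curves on the surface that we will
need.

\begin{proposition}\label{nef}
Let $(S,L)$ be a very general polarized K3 surface of degree $L^2=4d$. Let
$r_0\ge1$ and $r_1\ge0$, and let $\Sigma_0$ and $\Sigma_1$ be sets of $r_0$
and $r_1$ points which together are in very general position. Then
$$
   L\cdot\Gamma\ \ge\ m_0\sum_{x\in\Sigma_0}\mult_x\Gamma
                    +m_1\sum_{x\in\Sigma_1}\mult_x\Gamma
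$$
for all effective divisors $\Gamma$ and all positive real numbers $m_0,m_1$
such that
$$
   r_0m_0^2+r_1m_1^2\le L^2\qquad\text{and}\qquad
   r_\nu m_\nu\ge2\ \text{ whenever }r_\nu>0\ .
$$
\end{proposition}

We prepare the proof by two interpolation lemmas. The first concerns the
monomials $\e(uz+vw)$ on $\C^2$, where $(u,v)\in\Z^2$.

\begin{lemma}\label{monomials}
Let $r,k\ge1$ be integers, let $b$ be a real number with $kb\ge3$, and put
$s=\lfloor kb\rfloor-3$. Let $\Delta\subset\R^2$ be an open triangle of area
$rb^2/2$ whose projection to the first axis has length $rb$. Then the
monomials with exponents in $k\Delta$ span a space that separates $s$-jets at
$(z_1,0),\dots,(z_r,0)$, provided that the $z_i$ are distinct modulo $\Z$.
\end{lemma}

\begin{proof}
Use the coordinates $P=\e(z)$ and $Q=\e(w)$, and let $0\le l\le s$. The
supremum of the lengths of the vertical chords of $k\Delta$ is $kb$. Hence the
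chords of length greater than $l+1$ lie over an interval of length
$r(kb-l-1)$. This interval contains at least
$$
   r(kb-l-1)-1\ \ge\ r(s+1-l)
$$
consecutive integers $u$. For each of them the chord contains $l+1$
consecutive lattice points $(u,v_u),\dots,(u,v_u+l)$. So our space contains
$$
   P^uQ^{v_u}(Q-1)^l\ \equiv\ P^u(Q-1)^l \pmod{(Q-1)^{l+1}}\ .
$$
By Hermite interpolation, $r(s+1-l)$ consecutive powers of $P$ separate
$(s-l)$-jets at $r$ distinct points of $\C^*$. If we filter the space of jets
by the powers of $Q-1$, then the evaluation map is therefore surjective on
every graded piece, and so it is surjective.
\end{proof}

For $\sigma$ in the upper half plane $\mathbb H$, $\rho\in\C$ and
$(u,v)\in\Z^2$, consider next the functions
$$
   \vartheta_{u,v}(z,w)=\sum_{u'\equiv u\ (k)}
   \e\Big(\frac{\sigma u'^2+2\rho u'v}{2k}+u'z+vw\Big)\ .
$$
For $h>0$, let $V(h)$ be the span of those with $|v|<kh/2$.

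\begin{lemma}\label{strip}
Let $r,k,b,s$ be as in Lemma \ref{monomials}. Assume $rb\ge1$ and put
$h=rb^2$. Then there are points $y_1,\dots,y_r\in\C^2$ such that, for all
$(\sigma,\rho)$ in a dense open subset of $\mathbb H\times\C$, the space $V(h)$
separates $s$-jets at the $2r$ points $\pm y_1,\dots,\pm y_r$.
\end{lemma}

In this proof and the next, we use that separation of jets is the
non-vanishing of a minor. It persists under small locally uniform
perturbations of the functions. It is also unaffected if we rescale one of the
functions, or if near one of the points we multiply all of them by the same
unit.

\begin{proof}
The minors are holomorphic in $(\sigma,\rho)$, so it is enough to find the
points for one pair $(\sigma,\rho)$. Put
$$
   \eta=\frac{rb-\frac12}{h}\ ,\qquad\sigma=iT\ ,\qquad\rho=-i\eta T\ ,\qquad
   t=\exp(-\pi T)\ ,
$$
with $T\gg0$. We use the coordinates $X=(u-\eta v)/k$ and $Y=v/k$ for the
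exponents. The coefficient of $\e(uz+vw)$ in $\vartheta_{u,v}$ is then
$t^{k(X^2-\eta^2Y^2)}$. Define $c=(c_1,c_2)\in(i\R)^2$ by requiring
$$
   \e(uc_1+vc_2)=t^{k(-X/2+Y/(4h))}\qquad\text{for all }u,v\ ,
$$
and let
$$
   f(X,Y)=\Big(X-\frac14\Big)^2-\Big(\frac14-\frac Y{2h}\Big)^2
         =X^2-\frac X2+\frac Y{4h}-\frac{Y^2}{4h^2}\ .
$$
Up to a power of $t$ which depends on $v$, but not on the sign, we have
\begin{equation}\label{twocharts}
   \vartheta_{u,v}\big(\pm c+(z,w)\big)
   =\sum_{u'\equiv u\ (k)}t^{\,kf(\pm X',\pm Y)}\,\e(u'z+vw)\ ,
\end{equation}
where $X'=(u'-\eta v)/k$ runs through $X+\Z$. For $|Y|<h/2$,
\begin{align*}
   f(X,Y)<0&\iff\frac Y{2h}<X<\frac12-\frac Y{2h}\ ,\\
   f(-X,-Y)<0&\iff-\frac12-\frac Y{2h}<X<\frac Y{2h}\ .
\end{align*}
These two intervals are disjoint and lie in an open interval of length one.
So among all terms of the two series \eqref{twocharts}, at most one contains a
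negative power of $t$.

Let $\Delta$ be the open triangle in the $(u/k,v/k)$-plane given by $|Y|<h/2$
and $f(X,Y)<0$. For a lattice point $(u,v)\in k\Delta$, divide both series by
that negative power. As $t\to0$, the pair of series converges locally
uniformly to $(\e(uz+vw),0)$. For $(u,v)\in-k\Delta$ we obtain in the same way
the limit $(0,\e(uz+vw))$.

In the coordinates $(X,Y)$ the vertices of $\Delta$ are
$$
   \Big(-\frac14,-\frac h2\Big)\ ,\qquad\Big(\frac34,-\frac h2\Big)\ ,\qquad
   \Big(\frac14,\frac h2\Big)\ .
$$
Its area is $h/2=rb^2/2$. Since $\eta h\ge\frac12$, the function
$u/k=X+\eta Y$ is minimal at the first vertex and maximal at the third, and the
difference is $\frac12+\eta h=rb$. Lemma \ref{monomials} thus applies to
$\Delta$ at points $(z_i,0)$, and to $-\Delta$ at the points $(-z_i,0)$. For
small $t$ we can therefore take $y_i=c+(z_i,0)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nef}]
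Put $b_\nu=m_\nu/2$ and $h_\nu=r_\nu b_\nu^2$, so that $h_0+h_1\le d$. Let $k$
be a large even integer and $s_\nu=\lfloor kb_\nu\rfloor-3$. We claim:
\begin{equation}\label{claim}
   \parbox{0.8\textwidth}{For general $(S,L)$ and general
   $\Sigma_0,\Sigma_1$, the sections of $\frac k2L$ simultaneously separate
   $s_0$-jets at the points of $\Sigma_0$ and $s_1$-jets at the points of
   $\Sigma_1$.}
\end{equation}
There are only countably many triples $(k,s_0,s_1)$. So on a very general
surface and at very general points, \eqref{claim} holds for all admissible
$m_0,m_1$ and all large even $k$ at once. The proposition then follows from
Lemma \ref{jets} by letting $k\to\infty$.

To prove the claim, use Lemma \ref{strip} to fix $(\sigma,\rho)$ such that
$V(h_\nu)$ separates $s_\nu$-jets at points
$\pm y_{\nu,1},\dots,\pm y_{\nu,r_\nu}$, for each $\nu$ with $r_\nu>0$. For a
new parameter $T\gg0$ put $t=\exp(-\pi T)$ and
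$$
   \Omega=\begin{pmatrix}\sigma&\rho\\ \rho&iT\end{pmatrix}\ ,\qquad
   A=\C^2/(\Z^2+\Omega\Lambda)\ ,\qquad\Lambda=\Z\oplus d\Z\ .
$$
Write $\zeta=(z,w)$. The factor of automorphy which is $1$ on $\Z^2$ and
$\e(-\frac12\lambda^{\mathsf T}\Omega\lambda-\lambda^{\mathsf T}\zeta)$ on
$\Omega\lambda$, for $\lambda\in\Lambda$, defines a symmetric ample line bundle
$\Theta$ of type $(1,d)$ on $A$. The theta functions
$$
   \theta_{u,v}=\sum_{v'\equiv v\ (kd)}t^{v'^2/k}\,\vartheta_{u,v'}
$$
are sections of $k\Theta$. Let $p=-\Omega\,(0,d/2)^{\mathsf T}$, which is a
half-period. Completing the square shows that $\theta_{u,v}(p+\zeta)$ equals
$\theta_{u,v-kd/2}(\zeta)$ times a unit independent of $u$ and $v$. After
multiplication by units independent of $u$ and $v$, the functions
$\theta_{u,v}(\zeta)$ and $\theta_{u,v}(p+\zeta)$ therefore become
$$
   \sum_{v'\equiv v\ (kd)}t^{\,v'^2/k-kh_0^2/4}\,\vartheta_{u,v'}
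   \qquad\text{and}\qquad
   \sum_{v'\equiv v-kd/2\ (kd)}t^{\,v'^2/k-kh_1^2/4}\,\vartheta_{u,v'}\ .
$$
An exponent of $t$ is negative exactly when $|v'|<kh_0/2$ in the first series,
or $|v'|<kh_1/2$ in the second. As $h_0+h_1\le d$, the open intervals of
lengths $kh_0$ and $kh_1$ centred at $0$ and $kd/2$ embed disjointly into
$\R/kd\Z$. So again at most one term of the two series contains a negative
power of $t$. Dividing by this power and letting $t\to0$, we obtain as limits
all pairs
$$
   (\vartheta_{u,v},0)\ \text{ with }|v|<kh_0/2\qquad\text{and}\qquad
   (0,\vartheta_{u,v})\ \text{ with }|v|<kh_1/2\ .
$$
The convergence is locally uniform, because
$|\vartheta_{u,v'}|\le\exp(O(1+v'^2))$ on compact sets. Consequently, for small
$t$, the sections of $k\Theta$ simultaneously separate $s_0$-jets at the points
$\pm y_{0,i}$ and $s_1$-jets at the points $p\pm y_{1,i}$. In particular these
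points are distinct on $A$. Since $2p=0$, they form $r_0+r_1$ free orbits of
the involution $-1$.

Consider the Kummer surface $K=A/\{\pm1\}$ with its sixteen nodes. The bundle
$2\Theta$ descends to an ample line bundle $M$ with $M^2=4d$, and the sections
of $\frac k2M$ are the invariant sections of $k\Theta$. Prescribe a jet at one
point of each orbit and the zero jet at the other, choose a section with these
jets, and add to it its image under the involution. This shows that
$\frac k2M$ separates the required jets at $r_0+r_1$ smooth points of $K$.

On the minimal resolution $\widetilde K$, the class of $M$ is the image of the
primitive class $c_1(\Theta)$ under the primitive embedding
$H^2(A,\Z)\hookrightarrow H^2(\widetilde K,\Z)$, so it is primitive
\cite[Chapter 14]{Huy}. Hence $(K,M)$ belongs to the moduli space of polarized
K3 surfaces of degree $4d$ with at most rational double points. This space is
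irreducible and its general member is smooth \cite[Chapters 5 and 6]{Huy}.
Positive multiples of the polarization have no higher cohomology, so
separation of jets at smooth points is an open condition in families of such
surfaces. This proves \eqref{claim}.
\end{proof}

\section{Curves on Hilbert schemes}\label{sec:curves}

A curve through a reduced subscheme $\xi$ moves some of the points of $\xi$
and leaves the others fixed. The following lemma compares it with the curve
that the moving points sweep out on the surface.

\begin{lemma}\label{curves}
Let $S$ be a smooth projective surface with a line bundle $L$, and let
$\xi=\{x_1,\dots,x_n\}\in S^{[n]}$ be reduced. Let $C\subset S^{[n]}$ be an
irreducible curve through $\xi$, with normalization $B$. Then there are a
subset $I\subset\{1,\dots,n\}$ with $j\ge1$ elements, a morphism
$B\to S^{[j]}$ whose image contains $\{x_i\}_{i\in I}$, and an effective
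divisor $\Gamma$ on $S$, such that
\begin{itemize}
\item[\rm(a)] $L_n\cdot C=L_j\cdot B=L\cdot\Gamma$,
\item[\rm(b)] $\delta_n\cdot C\le\delta_j\cdot B
               +\sum_{i\notin I}\mult_{x_i}\Gamma$,
\item[\rm(c)] $\mult_\xi C\le\mult_{x_i}\Gamma$ for every $i\in I$.
\end{itemize}
Every irreducible curve $\Gamma$ through $x_1$ arises in this way, with
$I=\{1\}$ and with equality in {\rm(b)} and {\rm(c)}.
\end{lemma}

\begin{proof}
Let $W\subset B\times S$ be the pull-back of the universal family. It is
finite, flat and generically \'etale over $B$. Hence it is reduced and all its
components dominate $B$. A component contracted by the projection to $S$ has
the form $B\times\{x_i\}$. Let $I$ be the set of indices that do not occur in
this way; it is non-empty because $C$ is not a point. The union $W'$ of the
remaining components is flat of degree $j$ over $B$, and so it defines the
morphism $B\to S^{[j]}$. The map $W'\to S$ is finite, and we let $\Gamma$ be
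the push-forward of the cycle $[W']$. All three numbers in (a) equal the degree
of $L$ on $W'$.

By Riemann--Roch on $B$ we have $\delta_n\cdot C=n\chi(\cO_B)-\chi(\cO_W)$,
and likewise for $W'$. The contracted components are pairwise disjoint, so the
Mayer--Vietoris sequence gives
$$
   \delta_n\cdot C=\delta_j\cdot B
   +\sum_{i\notin I}\length\big(\cO_{W'}/\mathfrak m_{x_i}\cO_{W'}\big)\ .
$$
Let $\varphi$ be a general local coordinate at $x_i$. The $i$-th length is at
most the sum of the lengths of $\cO_{W',y}/(\varphi)$ over the points $y$ above
$x_i$. By the projection formula, this sum is the local intersection number of
$\Gamma$ with $\{\varphi=0\}$, which is $\mult_{x_i}\Gamma$. This proves (b).

Near $\xi$ the Hilbert scheme is analytically isomorphic to $S^n$. A branch of
$C$ at $\xi$ is thus a tuple of arcs $(\gamma_1,\dots,\gamma_n)$, and its
multiplicity is the least of their orders. For $i\in I$ the arc $\gamma_i$ is a
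branch of $W'$, and it contributes its order to $\mult_{x_i}\Gamma$. Different
branches of $C$ give different branches of $W'$, so summation yields (c).

For the last statement, let $B$ be the normalization of $\Gamma$. Let $W$ be
the reduced union of the graph of $B\to S$ and the curves $B\times\{x_i\}$ for
$i\ge2$. This family maps $B$ birationally onto a curve $C\subset S^{[n]}$, and
the points of $B$ over $\xi$ are those over $x_1$. Here $W'\cong B$ is smooth
and only $\gamma_1$ is non-constant, so both estimates above are equalities.
\end{proof}

\section{Seshadri constants of Hilbert schemes of K3 surfaces}
\label{sec:main}

Let $(S,L)$ be a very general polarized K3 surface. The N\'eron--Severi group
of $S^{[n]}$ is generated by $L_n$ and $\delta_n$. We measure the position of
$H_a$ in the positive cone by the number
$$
   \lambda=a\sqrt{\frac{2(n-1)}{L^2}}\ ,\qquad\text{so that}\qquad
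   q(H_a)=(1-\lambda^2)L^2\ .
$$

\begin{theorem}\label{main}
Let $(S,L)$ be a very general polarized K3 surface of odd genus $g\ge5$, let
$n\ge2$, and let $\xi\in S^{[n]}$ be a very general point. Then
$$
   \eps(H_a,\xi)=\sqrt{L^2-(n-1)a^2}
$$
for all real numbers $a$ such that
$$
   a\ge\frac2{n-1}\qquad\text{and}\qquad
   \lambda\le\max\Big\{\frac3{10},\,1-\frac8{\sqrt n}\Big\}\ .
$$
\end{theorem}

\begin{proof}
Write $\xi=\{x_1,\dots,x_n\}$, and denote the asserted value by $\eps$. The
degree $L^2$ is at least $8$ and divisible by $4$. As $\lambda<1$, we have
$$
   \eps^2=\Big(1-\frac{\lambda^2}2\Big)L^2\ge4\ .
$$
Proposition \ref{nef} therefore applies with $(r_0,m_0)=(1,\eps)$ and
$(r_1,m_1)=(n-1,a)$. For each index $l$ and each effective divisor $\Gamma$ it
gives
\begin{equation}\label{onepoint}
   L\cdot\Gamma-a\sum_{i\ne l}\mult_{x_i}\Gamma\ \ge\ \eps\mult_{x_l}\Gamma\ .
\end{equation}

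We begin with the upper bound. Suppose that $\eps(H_a,\xi)\ge\eps'>\eps$, and
consider the class $L-\eps'E_1-a(E_2+\dots+E_n)$ on the blow-up of $S$ at the
points $x_i$. By the last statement of Lemma \ref{curves}, it is non-negative
on the proper transform of every curve through $x_1$. By \eqref{onepoint} it is
non-negative on all other proper transforms, and it is positive on the
exceptional curves $E_i$. So it is nef. But its square is $\eps^2-\eps'^2<0$, a
contradiction.

For the lower bound, let $C$ be an irreducible curve through $\xi$ and put
$\mu=\mult_\xi C$. Take $I$, $j$, $B$ and $\Gamma$ from Lemma \ref{curves}. We
have to show that $H_a\cdot C\ge\eps\mu$.

\smallskip
\emph{Case 1.} Suppose that $j=1$. Since $\delta_1=0$, the assertion follows
from Lemma \ref{curves} and \eqref{onepoint}.

\smallskip
\emph{Case 2.} Suppose that $j\ge2$ and $j(1-\lambda)^2\ge1-\lambda^2/2$.
Lemma \ref{big}, applied on $S^{[n]}$ with $c=\lambda$, gives
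$H_a\cdot C\ge(1-\lambda)L\cdot\Gamma$. Now use Proposition \ref{nef} with
$(r_0,m_0)=(j,\sqrt{L^2/j})$ and $r_1=0$. Together with Lemma \ref{curves}(c),
it yields
$$
   H_a\cdot C\ \ge\ (1-\lambda)\sqrt{L^2/j}\ \sum_{i\in I}\mult_{x_i}\Gamma
   \ \ge\ (1-\lambda)\sqrt{jL^2}\ \mu\ \ge\ \eps\mu\ .
$$

\smallskip
\emph{Case 3.} Suppose that $j\ge2$ and $j(1-\lambda)^2<1-\lambda^2/2$. The
polynomial
$$
   2(1-\lambda)^2-1+\frac{\lambda^2}2=1-4\lambda+\frac52\lambda^2
$$
is positive on $[0,\frac3{10}]$. Hence $\lambda>\frac3{10}$, and the hypothesis
gives $\lambda\le1-8/\sqrt n$. It follows that
$j<(1-\lambda)^{-2}\le n/64$, and so
$$
   2(j-1)a^2=\frac{j-1}{n-1}\,\lambda^2L^2\le\frac{L^2}{64}\ .
$$
We can therefore apply Lemma \ref{big} on $S^{[j]}$ with $c=\frac18$. By Lemma
\ref{curves}(a) and (b) we obtain
\begin{equation}\label{few}
   H_a\cdot C\ \ge\ \frac78\,L\cdot\Gamma-a\sum_{i\notin I}\mult_{x_i}\Gamma\ .
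\end{equation}
Let $\Sigma_0=\{x_i\}_{i\in I}$. Let $\Sigma_1$ consist of the other $n-j$
points of $\xi$ and of $j-1$ further very general points. Put
$$
   m_0=\frac{8\eps}{7j}\ ,\qquad m_1=\frac{8a}7\ .
$$
Then $jm_0\ge2$ and $(n-1)m_1\ge2$. Moreover, since $j\ge2$,
$$
   jm_0^2+(n-1)m_1^2\ \le\ \frac{64}{49}\Big(\frac{\eps^2}2+(n-1)a^2\Big)
   =\frac{64}{49}\Big(\frac12+\frac{\lambda^2}4\Big)L^2\ \le\ \frac{48}{49}L^2\ .
$$
By Proposition \ref{nef}, the right hand side of \eqref{few} is at least
$\frac\eps j\sum_{i\in I}\mult_{x_i}\Gamma$. This is at least $\eps\mu$ by
Lemma \ref{curves}(c).
\end{proof}

To apply the theorem we need to know which of the classes $H_a$ are ample. We
use two results of Bayer and Macr\`\i.

First, for $n\ge(g+2)/2$ the class $H_a$ is ample if and only if
\begin{equation}\label{amplelarge}
   0<a<\frac{2g-2}{n+g-1}
\end{equation}
\cite[Proposition 10.3]{BM1}.

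Secondly, an extremal ray of negative square in the Mori cone of $S^{[n]}$ is
spanned by an integral class $R$ with $q(R)\ge-(n+3)/2$
\cite[Proposition 12.6]{BM2}. Unless $R$ is contracted by the Hilbert--Chow
morphism, we have $L_n\cdot R=cL^2$ for an integer $c\ge1$, and
$$
   q(R)=c^2L^2-\frac{(\delta_n\cdot R)^2}{2n-2}\ .
$$
It follows that $(\delta_n\cdot R)^2\le c^2(n-1)(2L^2+n+3)$. Thus for all
$n\ge2$,
\begin{equation}\label{ample}
   H_a\text{ is ample if }\quad a>0\quad\text{ and }\quad
   \lambda^2<\frac{2L^2}{2L^2+n+3}\ .
\end{equation}

\begin{corollary}\label{cor}
Let $(S,L)$, $n$ and $\xi$ be as in Theorem \ref{main}.
\begin{itemize}
\item[\rm(a)] If $(g-1)(n-1)\ge45$, then $S^{[n]}$ carries infinitely many
pairwise non-proportional ample line bundles whose Seshadri constant at $\xi$
is irrational.
\item[\rm(b)] If $n\ge3$ and $L^2\ge23(n-1)$, then $\det L^{[n]}=L_n-\delta_n$
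is ample, and
$$
   \eps(\det L^{[n]},\xi)=\sqrt{L^2-n+1}\ .
$$
\item[\rm(c)] If $n\ge43g$, or if $n\ge\max\{4g,1600\}$, then the formula of
Theorem \ref{main} holds for every ample class $H_a$ with $a\ge2/(n-1)$.
\end{itemize}
\end{corollary}

\begin{proof}
(a) At $a=2/(n-1)$ we have
$\lambda^2=8/((n-1)L^2)\le\frac8{90}<(\frac3{10})^2$. Condition \eqref{ample}
also holds there, because $L^2\ge8$ and $(n-1)L^2\ge90$ give
$$
   (n-1)(L^2)^2\ \ge\ 45L^2+32(n-1)\ >\ 4(2L^2+n+3)\ .
$$
So the theorem applies to an open interval of ample classes. Choose a prime
$p$, not dividing $(n-1)L^2$, modulo which $(n-1)L^2$ is a square. The
polynomial $F(a)=L^2-(n-1)a^2$ has a simple root modulo $p$. Hence there is an
integer $a_0$ such that $p$ divides $F(a_0)$ exactly once. The rational numbers
$a\in a_0+p^2\Z_{(p)}$ are dense in $\R$, and $F(a)$ is a rational square for
none of them. Now clear denominators in $H_a$.

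(b) Here $a=1\ge2/(n-1)$ and $\lambda^2\le\frac2{23}<(\frac3{10})^2$. The bound
in \eqref{ample} exceeds $\frac12$, so $H_1$ is ample.

(c) Put $\tau=(n-1)/(g-1)$. By \eqref{amplelarge}, every ample class has
$\lambda^2<4\tau/(1+\tau)^2$. For $\tau\ge43$ this gives $\lambda<\frac3{10}$.
For $\tau\ge4$ and $n\ge1600$ it gives $\lambda<\frac45\le1-8/\sqrt n$.
\end{proof}

\begin{remarks}
(a) For a four-dimensional example take $L^2=92$. Then $L_2-2\delta_2$ is ample
on $S^{[2]}$, and its Seshadri constant at a very general point is
$2\sqrt{22}$. For $L^2=48$, the bundle $\det L^{[3]}$ on the sixfold $S^{[3]}$
has Seshadri constant $\sqrt{46}$. No curve attains these values. They are the
volume bounds of the surfaces obtained by moving one point of $\xi$.

(b) Some upper restriction on $\lambda$ is necessary. The Fujiki relation
gives $H_a^{2n}=1\cdot3\cdots(2n-1)\,q(H_a)^n\le n^nq(H_a)^n$, so a nef class
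satisfies
$$
   \eps(H_a,\xi)^2\le n(1-\lambda^2)L^2\ .
$$
Our formula always gives $\eps^2\ge L^2/2$, so it fails once
$1-\lambda^2<1/(2n)$. By \eqref{ample}, there are ample classes with this
property whenever $2L^2>(2n-1)(n+3)$.
\end{remarks}

\section{Hilbert schemes of abelian surfaces}\label{sec:abelian}

Theorem \ref{main} says nothing about classes very close to $L_n$. We conclude
by showing that for abelian surfaces the analogous formula fails there.

Let $(A,L)$ be an abelian surface of type $(1,d)$ and Picard number one, where
$2d$ is not a square. Let $(k_0,\ell_0)$ be the fundamental solution of
$\ell^2-2dk^2=1$. We need two results of Bauer. By \cite[Theorem 6.1]{Bau}, the
Seshadri constant of $L$ at every point is
$$
   \eps_0=\frac{2dk_0}{\ell_0}<\sqrt{2d}\ ,
$$
and it is attained by a curve. By \cite[Proposition 8.3]{Bau}, for any $j\ge2$
distinct points $x_1,\dots,x_j$ and any effective divisor $\Gamma$ one has
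\begin{equation}\label{multi}
   L\cdot\Gamma\ \ge\ \frac{\sqrt{3d}}j\sum_{i=1}^j\mult_{x_i}\Gamma\ .
\end{equation}

\begin{proposition}
Let $n\ge2$ and $0\le a\le1/(2(n+1)\ell_0)$. Then $H_a$ is nef on $A^{[n]}$,
and $\eps(H_a,\xi)=\eps_0$ at a very general point $\xi$.
\end{proposition}

\begin{proof}
The bundle $(n+1)L$ is $(n-1)$-jet ample \cite{BS}. Hence its tautological
bundle on $A^{[n]}$ is globally generated, and $(n+1)L_n-\delta_n$ is nef. As
$\ell_0\ge3$, we have $(n+1)a\le\frac16$, so $H_a-\frac56L_n$ is nef. The bound
$\eps(H_a,\xi)\le\eps_0$ follows from the last statement of Lemma
\ref{curves}.

Let $C$ be an irreducible curve through $\xi$, with $I$, $j$ and $\Gamma$ as in
that lemma. If $j\ge2$, then \eqref{multi} gives
$$
   H_a\cdot C\ \ge\ \frac56\sqrt{3d}\,\mult_\xi C\ >\ \sqrt{2d}\,\mult_\xi C\ .
$$

Suppose that $j=1$, say $I=\{1\}$. On the blow-up of $A$ at $x_1$, the integral
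class $N=\ell_0L-2dk_0E_1$ is nef and has square $2d$. Consider an irreducible
curve $D$ on this blow-up with multiplicity $m\ge1$ at one of the very general
points $x_2,\dots,x_n$. We recall the argument of Ein and Lazarsfeld \cite{EL}
showing that $N\cdot D\ge m$. They prove $D^2\ge m(m-1)$, so the Hodge index
theorem gives $(N\cdot D)^2\ge m(m-1)$. Also $N\cdot D>0$, since $N$ is big and
$D$ passes through a very general point. As $N\cdot D$ is an integer, it is at
least $m$.

Applying this to the proper transform of $\Gamma$ and averaging over the
$n-1$ points, we find
$$
   L\cdot\Gamma-\eps_0\mult_{x_1}\Gamma
   \ \ge\ \frac1{(n-1)\ell_0}\sum_{i\ge2}\mult_{x_i}\Gamma
   \ \ge\ a\sum_{i\ge2}\mult_{x_i}\Gamma\ .
$$
Lemma \ref{curves} now gives $H_a\cdot C\ge\eps_0\mult_\xi C$.
\end{proof}

\end{document}
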